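\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\RN}{{\bf R}^N}

\begin{document}

\title{A short proof of the sharp decay estimates in Lorentz spaces\\
for nonnegative Schr\"odinger heat semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a Schr\"odinger operator $H:=-\Delta+V$ on $L^2(\RN)$, $N\ge2$, with a bounded real potential. It is called nonnegative if
$$
Q[\phi]:=\int_{\RN}\left\{|\nabla\phi|^2+V\phi^2\right\}dx\ge0,\qquad \phi\in C_0^\infty(\RN).
$$
A nonnegative $H$ is subcritical if, given $W\in C_0^\infty(\RN)$, the operator $H-\epsilon W$ remains nonnegative for small $\epsilon>0$. Otherwise it is critical. Simon~\cite{S} and Davies and Simon~\cite{DS} related the large time behavior of $e^{-tH}$ in Lebesgue spaces to this dichotomy and to the positive solutions of $HU=0$.

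Ioku, Ishige and Yanagida~\cite{IIY2}, extending their work~\cite{IIY1}, treated radial potentials such that
$$
(V)\qquad
\left\{
\begin{array}{ll}
{\rm(i)} & V=V(r)\in C^1([0,\infty));\\[3pt]
{\rm(ii)} & V(r)=\omega r^{-2}+O(r^{-2-a})\mbox{ as $r\to\infty$, with $\omega>-(N-2)^2/4$, $a>0$};\\[3pt]
{\rm(iii)} & \sup_{r>1}r^3|V'(r)|<\infty.
\end{array}
\right.
$$
They determined the order of the operator norm $\|e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}$ between Lorentz spaces for all exponents in
$$
\Lambda:=\left\{(p,q,\sigma,\theta):\ \mbox{$(p,\sigma)$, $(q,\theta)$ are admissible, $p\le q$, and $\sigma\le\theta$ if $p=q$}\right\}.
$$
Here the admissible pairs are $(1,1)$, $(\infty,\infty)$ and the elements of $(1,\infty)\times[1,\infty]$. The purpose of this paper is to give a short and elementary proof of their theorem.

The following notation is used throughout. We write $p'$ for the conjugate exponent of $p$, $B(x,r)$ for an open ball, and $\chi_E$ for the characteristic function of $E$. The relation $f\preceq g$ means $f\le Cg$, and $f\asymp g$ means $f\preceq g\preceq f$. Constants may depend on $H$ and on the Lorentz exponents. They never depend on points, on times, on the radii $R$ and $\rho$, or on the function being estimated.

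As in \cite{IIY2}, we start from a known fact about the radial ordinary differential equation (\cite[Theorem~5.7]{M}; see also \cite[Theorem~1.1]{IKO}). If $H$ is nonnegative and $(V)$ holds, then $HU=0$ has a positive radial solution $U\in C^2(\RN)$ with $|x|^AU(x)\to1$ as $|x|\to\infty$, where
\begin{equation}
\label{eq:A}
A:=\frac{N-2\mp\sqrt{(N-2)^2+4\omega}}{2}.
\end{equation}
The minus sign is taken if $H$ is subcritical and the plus sign if $H$ is critical. For $0<A<N/2$ we put $\alpha:=N/(N-A)$ and $\beta:=N/A=\alpha'$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem~1.1]{IIY2}}]
\label{T1}
Suppose that $N\ge2$, $H$ is nonnegative, $(V)$ holds and $A<N/2$. Let $(p,q,\sigma,\theta)\in\Lambda$.
\begin{itemize}
\item[{\rm(I)}] If $A\le0$, then $\|e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}\asymp t^{-\frac N2(\frac1p-\frac1q)}$ for $t\ge2$.
\item[{\rm(II)}] If $A>0$, then $\|e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}$ is comparable, for $t\ge2$, to the corresponding entry of the table below.
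\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c||c|c|c|}
\hline
 & $1\le p<\alpha$ & $p=\alpha$ & $\alpha<p\le\infty$\\
\hline\hline
$q<\beta$ & $t^{-\frac N{2q'}+\frac A2}$ & $t^{-\frac N{2q'}+\frac A2}(\log t)^{\frac1{\sigma'}}$ & $t^{-\frac N2(\frac1p-\frac1q)}$\\
\hline
$q=\beta$ & $t^{-\frac N2+A}(\log t)^{\frac1\theta}$ & $t^{-\frac N2+A}(\log t)^{\frac1\theta+\frac1{\sigma'}}$ & $t^{-\frac N{2p}+\frac A2}(\log t)^{\frac1\theta}$\\
\hline
$q>\beta$ & $t^{-\frac N2+A}$ & $t^{-\frac N2+A}(\log t)^{\frac1{\sigma'}}$ & $t^{-\frac N{2p}+\frac A2}$\\
\hline
\end{tabular}
\end{center}
\end{theorem}
The first two columns are assertions (II)~(i) and (ii) of \cite[Theorem~1.1]{IIY2}. The last one contains (II)~(iii)--(v); note that $-N/(2p)+A/2=0$ when $p=\beta$.

The proof in \cite{IIY2} combines several time dependent supersolutions with local $L^\infty$ estimates, the parabolic Harnack inequality and an analysis in self-similar variables. The logarithmic lower bounds are then obtained by interpolation, case by case. A second route goes through Gaussian estimates of the heat kernel. Ishige, Kabeya and Ouhabaz~\cite{IKO} proved a Gaussian upper bound by refining those supersolutions. They also obtained two-sided bounds when $U^2$ is an $A_2$ weight, from the Harnack inequality for degenerate parabolic equations. (See Grigor'yan~\cite{G} for an approach through weighted manifolds.) With such bounds, Ishige and Tateishi~\cite{IT1,IT2} expressed the decay rate as a product of two local norms of $U$, and also covered singular potentials and derivatives of $e^{-tH}$.

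Our proof needs no Harnack inequality, no local regularity estimate and no off-diagonal Gaussian estimate. It uses neither the radial symmetry of $V$ nor $(V)$~(iii), but only the condition
$$
(W)\qquad
\left\{
\begin{array}{ll}
{\rm(i)} & \mbox{$V$ is locally H\"older continuous and $|V(x)|\preceq(1+|x|)^{-2}$};\\[3pt]
{\rm(ii)} & \mbox{$HU=0$ for some $U\in C^2(\RN)$ with $U\asymp(1+|x|)^{-A}$, $A<N/2$};\\[3pt]
{\rm(iii)} & \mbox{if $A<0$, then the set $\{V<0\}$ is bounded}.
\end{array}
\right.
$$
The hypotheses of Theorem~\ref{T1} imply $(W)$. Indeed, \eqref{eq:A} gives $\omega=A(A-N+2)$, which is positive when $A<0$. For $R\ge1$, set
\begin{equation}
\label{eq:psi}
\psi_R(x):=\left\{
\begin{array}{ll}
R^A(1+|x|)^{-A}\chi_{B(0,R)}(x) & \mbox{if }A>0,\\[3pt]
\chi_{\{R/2\le|x|\le R\}}(x) & \mbox{if }A\le0.
\end{array}
\right.
\end{equation}
Theorem~\ref{T1} will be read off from the next formula, whose product form is that of \cite{IT1,IT2}.

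\begin{theorem}
\label{T2}
Let $N\ge2$, assume $(W)$, and let $(p,q,\sigma,\theta)\in\Lambda$. Then
$$
\|e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}\asymp t^{-\frac N2}\,\|\psi_{\sqrt t}\|_{L^{p',\sigma'}}\,\|\psi_{\sqrt t}\|_{L^{q,\theta}},\qquad t\ge1.
$$
\end{theorem}

The argument rests on one weight $h_R\asymp1+\psi_R$, where $R=\sqrt t$. For $A>0$ it is just $R^AU$ plus a cutoff function. It satisfies $Hh_R\succeq-R^{-2}h_R$, and this leads to the bounds
$$
R^{-N}\psi_R(x)\psi_R(y)\preceq k_t(x,y)\preceq R^{-N}h_R(x)h_R(y)
$$
for the heat kernel $k_t$ of $H$. The lower bound has rank one, so duality gives all the lower estimates at once, including the logarithms. For the upper estimates we factor $e^{-tH}=h_RSh_R$. The operator $S$ has the same $L^1$ and $L^\infty$ bounds as $e^{t\Delta}$, which makes off-diagonal decay unnecessary.

Several of the ideas are borrowed. Running the argument of Nash~\cite{N} with a weight adapted to the time scale is the method of desingularizing weights of Milman and Semenov~\cite{MS}. Its abstract form \cite[Theorem~A]{KS} assumes a Sobolev inequality for $H$, which fails when $H$ is critical. We replace that assumption by Lemma~\ref{L:Nash}, proved with the standard pseudo-Poincar\'e device (see \cite[Chapter~3]{SC}). The lower bound in Section~4 follows the three-step argument through an annulus that Kinzebulatov and Semenov~\cite{KS} use for the fractional Hardy operator. What we add is the choice of $h_R$, which requires no estimate of $\nabla U$ and also controls the mass outside the annulus, and the direct passage from these kernel bounds to all the Lorentz norms.

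Section~2 collects the standard facts that we use. The upper and lower bounds of the kernel are proved in Sections~3 and~4, and the two theorems in Section~5.

\section{Preliminaries}

We begin with the Lorentz spaces. Let $f^\sharp(r)$ be the value at radius $r$ of the symmetric decreasing rearrangement of $|f|$. Up to a constant factor, the quasi-norm of $L^{p,\sigma}(\RN)$ is
\begin{equation}
\label{eq:norm}
\|f\|_{p,\sigma}:=\left\|r^{N/p}f^\sharp(r)\right\|_{L^\sigma((0,\infty),\,dr/r)}.
\end{equation}
It is monotone in $|f|$. Moreover $\|f\|_{p,p}\asymp\|f\|_p:=\|f\|_{L^p}$, and $\|\chi_E\|_{p,\sigma}\asymp|E|^{1/p}$ for admissible $(p,\sigma)$. For such pairs we have the following (see \cite[Chapters~3 and~4]{BS}).
\begin{itemize}
\item[(L1)] $\|f\|_{p,\theta}\preceq\|f\|_{p,\sigma}$ if $\sigma\le\theta\le\infty$.
\item[(L2)] $\|g\|_{p',\sigma'}\asymp\sup\{\|fg\|_1:\|f\|_{p,\sigma}\le1\}$.
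\item[(L3)] A linear operator of norm at most $M$ on both $L^1$ and $L^\infty$ has norm $\preceq M$ on $L^{p,\sigma}$.
\end{itemize}

\begin{lemma}
\label{L:Lor}
If $(p,q,\sigma,\theta)\in\Lambda$ and $R>0$, then
$$
\|g\|_{q,\theta}\preceq R^{N/q}\left(\|g\|_\infty+R^{-N/p}\|g\|_{p,\sigma}\right).
$$
\end{lemma}
{\bf Proof.} For $p=q$ this follows from (L1). For $p<q$, split the norm \eqref{eq:norm} at $r=R$. Use $g^\sharp(r)\le\|g\|_\infty$ for $r\le R$, and $g^\sharp(r)\preceq r^{-N/p}\|g\|_{p,\sigma}$, a consequence of (L1), for $r>R$. $\Box$
\medskip

From now on we assume $(W)$. Since $V$ is bounded, $e^{-tH}$ has a continuous, symmetric, positive kernel $k_t(x,y)$, dominated by $e^{t\|V\|_\infty}$ times the Gauss kernel (see \cite{S2}). This kernel defines $e^{-tH}$ on the Lorentz spaces. We use two consequences of the classical maximum principle (see \cite{F}).
\begin{itemize}
\item[(M1)] If $f\in C^2(\RN)$ is bounded and $Hf\ge-\lambda f$, then $e^{-tH}f\le e^{\lambda t}f$. Applied to $\pm U$, this gives $e^{-tH}U=U$ when $A>0$.
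\item[(M2)] Let $\Omega$ be a bounded smooth domain and $p^\Omega_t$ the heat kernel of its Dirichlet Laplacian. Then $p_t^\Omega$ is continuous and positive in $\Omega\times\Omega$, and there $k_t\ge e^{-t\sup_\Omega|V|}\,p_t^\Omega$.
\end{itemize}

\section{Upper estimate of the heat kernel}

Let $R\ge1$. If $A>0$, fix a smooth function $0\le\zeta\le1$ with $\zeta=0$ in $B(0,1)$ and $\zeta=1$ outside $B(0,2)$. If $A\le0$, then by $(W)$~(ii) and (iii) there is $m>0$ such that $U\le m$ on $\{V<0\}$. In this case, fix a smooth, bounded, nondecreasing, concave function $\Phi$ on $[0,\infty)$ with $\Phi(\xi)=\xi$ for $\xi\le m$. Define
\begin{equation}
\label{eq:h}
h_R(x):=\left\{
\begin{array}{ll}
R^AU(x)+\zeta(x/R) & \mbox{if }A>0,\\[3pt]
\Phi(U(x)) & \mbox{if }A\le0.
\end{array}
\right.
\end{equation}
Each $h_R$ is a bounded $C^2$ function. Our goal here is the following bound.

\begin{proposition}
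\label{P:up}
For $R\ge1$, $0<s\le R^2$ and $x,y\in\RN$,
$$
k_s(x,y)\preceq s^{-N/2}h_R(x)h_R(y).
$$
\end{proposition}
The proof requires two lemmas. Let $M_\rho f(x)$ denote the mean of $f$ over $B(x,\rho)$.

\begin{lemma}
\label{L:h}
There is $\kappa>0$ such that, for all $R\ge1$, $\rho>0$ and $s>0$,
\begin{itemize}
\item[{\rm(a)}] $h_R\asymp1+\psi_R$;
\item[{\rm(b)}] $Hh_R\ge-\kappa R^{-2}h_R$, and hence $e^{-sH}h_R\le e^{\kappa s/R^2}h_R$;
\item[{\rm(c)}] $M_\rho(h_R^2)\preceq h_R^2$.
\end{itemize}
\end{lemma}
{\bf Proof.} The second part of (b) follows from the first by (M1).

Let $A\le0$. Since $\inf U>0$, we have $h_R\asymp1$, which gives (a) and (c). Moreover,
$$
Hh_R=V\left[\Phi(U)-U\Phi'(U)\right]-\Phi''(U)|\nabla U|^2\ge0,
$$
because the bracket is nonnegative by concavity and vanishes where $V<0$.

Let $A>0$. Since $R^AU\succeq1$ in $B(0,2R)$ and $\zeta(x/R)=1$ outside this ball,
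\begin{equation}
\label{eq:hsize}
h_R(x)\asymp1+R^A(1+|x|)^{-A}\asymp1+\psi_R(x).
\end{equation}
As $HU=0$ and $\zeta(x/R)=0$ for $|x|\le R$, condition $(W)$~(i) gives
$$
|Hh_R(x)|=\left|-R^{-2}(\Delta\zeta)(x/R)+V(x)\zeta(x/R)\right|\preceq R^{-2}\preceq R^{-2}h_R(x).
$$
This proves (a) and (b). By \eqref{eq:hsize}, (c) reduces to $M_\rho g\preceq g$ for $g(x):=(1+|x|)^{-2A}$. If $2\rho\le1+|x|$, then $g\preceq g(x)$ in $B(x,\rho)$. Otherwise $B(x,\rho)\subset B(0,3\rho)$, and $2A<N$ yields
$$
M_\rho g(x)\preceq\rho^{-N}\int_{B(0,3\rho)}|y|^{-2A}dy\preceq\rho^{-2A}\preceq g(x).\qquad\Box
$$

\begin{lemma}
\label{L:Nash}
For $R\ge1$, $\rho>0$ and real $u\in W^{1,2}(\RN)\cap L^1(\RN)$,
\begin{equation}
\label{eq:Nash}
\|u\|_2^2\preceq\rho^2\left(Q[u]+\kappa R^{-2}\|u\|_2^2\right)+\rho^{-N}\|h_Ru\|_1^2.
\end{equation}
\end{lemma}
{\bf Proof.} By density we may take $u\in C_0^\infty(\RN)$. Write $h:=h_R$ and $v:=u/h$. The identity $|\nabla u|^2=h^2|\nabla v|^2+\nabla h\cdot\nabla(hv^2)$ and Lemma~\ref{L:h}~(b) give
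\begin{equation}
\label{eq:gs}
\int h^2|\nabla v|^2dx=Q[u]-\int v^2h\,Hh\,dx\le Q[u]+\kappa R^{-2}\|u\|_2^2.
\end{equation}
Since $M_\rho$ is symmetric, Lemma~\ref{L:h}~(c) implies
\begin{equation}
\label{eq:A1}
\int h^2M_\rho f\,dx\preceq\int h^2f\,dx\qquad\mbox{for all $f\ge0$ and $\rho>0$}.
\end{equation}
Average $v(x+z)-v(x)=\int_0^1z\cdot\nabla v(x+\tau z)\,d\tau$ over $z\in B(0,\rho)$. By the Cauchy--Schwarz inequality,
$$
|v-M_\rho v|^2\le\rho^2\int_0^1M_{\tau\rho}(|\nabla v|^2)\,d\tau.
$$
Also $|M_\rho v|\preceq\rho^{-N}\|v\|_1\preceq\rho^{-N}\|hu\|_1$, since $h\succeq1$. Hence \eqref{eq:A1} gives
\begin{align*}
\|u\|_2^2&\le2\int h^2|v-M_\rho v|^2dx+2\|M_\rho v\|_\infty\int h^2M_\rho|v|\,dx\\
&\preceq\rho^2\int h^2|\nabla v|^2dx+\rho^{-N}\|hu\|_1^2.
\end{align*}
Now \eqref{eq:Nash} follows from \eqref{eq:gs}. $\Box$
\medskip

\noindent
{\bf Proof of Proposition~\ref{P:up}.} Put $h:=h_R$ and $\lambda:=\kappa R^{-2}$. For real $f\in L^1\cap L^2$ with $\|hf\|_1=1$, set
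$$
u(s):=e^{-\lambda s}e^{-sH}f,\qquad F(s):=\|u(s)\|_2^2>0.
$$
By the symmetry of the kernel and Lemma~\ref{L:h}~(b),
$$
\|hu(s)\|_1\le e^{-\lambda s}\int|f|\,e^{-sH}h\,dx\le1.
$$
Since $F'=-2(Q[u]+\lambda F)$, Lemma~\ref{L:Nash} gives $F\le-C\rho^2F'+C\rho^{-N}$ for every $\rho>0$. Choosing $\rho^N=2C/F(s)$, we find $F^{1+2/N}\preceq-F'$, that is, $(F^{-2/N})'\succeq1$. Thus $F(s)\preceq s^{-N/2}$. As $\lambda s\le\kappa$ for $s\le R^2$, it follows that, for such $s$ and all real $f,g\in L^1\cap L^2$,
$$
\int g\,e^{-sH}f\,dx\le\|e^{-sH/2}f\|_2\,\|e^{-sH/2}g\|_2\preceq s^{-N/2}\|hf\|_1\|hg\|_1.
$$
Letting $f$ and $g$ concentrate at $y$ and $x$ proves the proposition. $\Box$

\section{Lower estimate of the heat kernel}

We now bound the kernel from below by a kernel of rank one.

\begin{proposition}
\label{P:low}
For $R\ge1$ and $x,y\in\RN$,
$$
k_{R^2}(x,y)\succeq R^{-N}\psi_R(x)\psi_R(y).
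$$
\end{proposition}
Write $E_R(a,b):=\{x:aR\le|x|\le bR\}$. The first lemma gives the bound within such an annulus. The second shows that enough mass reaches the annulus from $B(0,R)$.

\begin{lemma}
\label{L:ann}
Given $0<a<b$ and $\tau>0$, there is $c>0$ such that $k_{\tau R^2}(x,y)\ge cR^{-N}$ for all $R\ge1$ and $x,y\in E_R(a,b)$.
\end{lemma}
{\bf Proof.} The set $\Omega:=\{a/2<|x|<2b\}$ is connected because $N\ge2$, and $|V|\le C(aR)^{-2}$ in $R\Omega$. By (M2) for $R\Omega$ and scaling,
$$
k_{\tau R^2}(x,y)\ge e^{-C\tau/a^2}R^{-N}p^\Omega_\tau(x/R,y/R).
$$
The last factor has a positive minimum on the compact set $E_1(a,b)\times E_1(a,b)$. $\Box$

\begin{lemma}
\label{L:mass}
Let $A>0$. There are constants $0<\epsilon<1\le L$ such that, with $E:=E_R(\epsilon,2L)$ and $s:=R^2/3$,
$$
e^{-sH}\chi_E\succeq\psi_R\qquad\mbox{for all }R\ge1.
$$
\end{lemma}
{\bf Proof.} Let $|x|<R$. We start from $\int k_s(x,y)U(y)\,dy=U(x)$ and estimate the part of this integral outside $E$. The constants $C$ below do not depend on $\epsilon$ or $L$.

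Since $h_R=R^AU$ in $B(0,R)$ and $2A<N$, Proposition~\ref{P:up} gives
\begin{equation}
\label{eq:in}
\int_{|y|<\epsilon R}k_s(x,y)U(y)\,dy\le CR^{2A-N}U(x)\int_{|y|<\epsilon R}|y|^{-2A}dy\le C\epsilon^{N-2A}U(x).
\end{equation}
Next, by \eqref{eq:h},
$$
U\chi_{\{|y|>2LR\}}\le C(LR)^{-A}\zeta\Big(\frac{\cdot}{LR}\Big)=C\left[(LR)^{-A}h_{LR}-U\right].
$$
Apply $e^{-sH}$. Using Lemma~\ref{L:h}~(b), $e^{-sH}U=U$ and $h_{LR}(x)=(LR)^AU(x)$, we get
\begin{equation}
\label{eq:out}
\int_{|y|>2LR}k_s(x,y)U(y)\,dy\le C\big(e^{\kappa/L^2}-1\big)U(x).
\end{equation}
Fix $\epsilon$ small and $L$ large so that the right-hand sides of \eqref{eq:in} and \eqref{eq:out} are at most $U(x)/4$. Then
$$
\frac12U(x)\le\int_Ek_s(x,y)U(y)\,dy\le C(\epsilon R)^{-A}\,[e^{-sH}\chi_E](x).
$$
This is the assertion, since $\psi_R\asymp R^AU$ in $B(0,R)$ and $\psi_R=0$ elsewhere. $\Box$
\medskip

\noindent
{\bf Proof of Proposition~\ref{P:low}.} For $A\le0$, apply Lemma~\ref{L:ann} with $(a,b,\tau)=(1/2,1,1)$. For $A>0$, take $E$ and $s$ from Lemma~\ref{L:mass}. The semigroup property and the two lemmas give
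\begin{align*}
k_{R^2}(x,y)&\ge\int_E\int_Ek_s(x,z)\,k_s(z,w)\,k_s(w,y)\,dz\,dw\\
&\succeq R^{-N}[e^{-sH}\chi_E](x)\,[e^{-sH}\chi_E](y)\succeq R^{-N}\psi_R(x)\psi_R(y).\qquad\Box
\end{align*}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}

Let $t\ge1$, and write $R:=\sqrt t$, $h:=h_R$ and $\psi:=\psi_R$. Let $S$ be the integral operator with the symmetric positive kernel
$$
K(x,y):=\frac{k_t(x,y)}{h(x)h(y)}.
$$
It satisfies the same estimates as the free heat semigroup.

\begin{proposition}
\label{P:S}
For every $(p,q,\sigma,\theta)\in\Lambda$,
$$
\|Sf\|_{q,\theta}\preceq R^{\frac Nq-\frac Np}\|f\|_{p,\sigma}.
$$
\end{proposition}
{\bf Proof.} Proposition~\ref{P:up} gives $K\preceq R^{-N}$. Since $1/h\preceq h$, Lemma~\ref{L:h}~(b) gives
$$
\int K(x,y)\,dy\preceq h(x)^{-1}[e^{-tH}h](x)\le e^\kappa.
$$
By symmetry, $S$ is therefore bounded on both $L^1$ and $L^\infty$, uniformly in $t$. Thus $\|Sf\|_{p,\sigma}\preceq\|f\|_{p,\sigma}$ by (L3).

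Lemma~\ref{L:Lor} with the exponents $(1,p',1,\sigma')\in\Lambda$ shows that $\|K(x,\cdot)\|_{p',\sigma'}\preceq R^{N/p'-N}=R^{-N/p}$. Hence $\|Sf\|_\infty\preceq R^{-N/p}\|f\|_{p,\sigma}$ by (L2). Inserting the two bounds for $Sf$ into Lemma~\ref{L:Lor} finishes the proof. $\Box$
\medskip

\noindent
{\bf Proof of Theorem~\ref{T2}.} For $f\ge0$, Proposition~\ref{P:low} gives $e^{-tH}f\succeq R^{-N}\|\psi f\|_1\,\psi$. Take the $L^{q,\theta}$ norm, and then the supremum over $\|f\|_{p,\sigma}\le1$. By (L2),
$$
\|e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}\succeq R^{-N}\|\psi\|_{p',\sigma'}\|\psi\|_{q,\theta}.
$$

For the opposite inequality it suffices to consider $f\ge0$, since the kernel is positive. By Lemma~\ref{L:h}~(a),
$$
e^{-tH}f=hS(hf)\preceq g+\psi g,\qquad\mbox{where}\quad g:=Sf+S(\psi f).
$$
Apply Proposition~\ref{P:S} to $f\in L^{p,\sigma}$ and to $\psi f\in L^1$, with the target spaces $L^{q,\theta}$ and $L^\infty$. Together with (L2), this yields
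\begin{align*}
\|e^{-tH}f\|_{q,\theta}&\preceq\|g\|_{q,\theta}+\|\psi\|_{q,\theta}\|g\|_\infty\\
&\preceq\left(R^{N/q}+\|\psi\|_{q,\theta}\right)\left(R^{-N/p}\|f\|_{p,\sigma}+R^{-N}\|\psi f\|_1\right)\\
&\preceq R^{-N}\left(R^{N/q}+\|\psi\|_{q,\theta}\right)\left(R^{N/p'}+\|\psi\|_{p',\sigma'}\right)\|f\|_{p,\sigma}.
\end{align*}
Finally, $\psi\succeq1$ on $\{R/2<|x|<R\}$. Hence $R^{N/q}\preceq\|\psi\|_{q,\theta}$ and $R^{N/p'}\preceq\|\psi\|_{p',\sigma'}$, and the theorem follows. $\Box$
\medskip

\noindent
{\bf Proof of Theorem~\ref{T1}.} Condition $(W)$ holds, so by Theorem~\ref{T2} it remains to compute the norms of $\psi$ for $t\ge2$. If $A\le0$, then $\|\psi\|_{q,\theta}\asymp t^{N/(2q)}$ and $\|\psi\|_{p',\sigma'}\asymp t^{N/(2p')}$, which gives (I).

If $A>0$, then $\psi$ is radially nonincreasing, and \eqref{eq:norm} gives
$$
\|\psi\|_{q,\theta}=R^A\left\|\frac{r^{N/q}}{(1+r)^A}\right\|_{L^\theta((0,R),\,dr/r)}\asymp
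\left\{
\begin{array}{ll}
t^{\frac N{2q}} & \mbox{if }q<\beta,\\[2pt]
t^{\frac A2}(\log t)^{\frac1\theta} & \mbox{if }q=\beta,\\[2pt]
t^{\frac A2} & \mbox{if }q>\beta.
\end{array}
\right.
$$
Since $\beta=\alpha'$, the same formula for $(p',\sigma')$ reads
$$
t^{-\frac N2}\|\psi\|_{p',\sigma'}\asymp
\left\{
\begin{array}{ll}
t^{-\frac N2+\frac A2} & \mbox{if }p<\alpha,\\[2pt]
t^{-\frac N2+\frac A2}(\log t)^{\frac1{\sigma'}} & \mbox{if }p=\alpha,\\[2pt]
t^{-\frac N{2p}} & \mbox{if }p>\alpha.
\end{array}
\right.
$$
The nine products of these expressions are the nine entries of the table in (II). $\Box$

\end{document}
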